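\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Maps with one critical point]{Maps from highly connected manifolds onto spheres with a single critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for even $n$, every closed $6n$-connected manifold has a smooth map onto $S^n$ with exactly one critical point. For odd $n$ one critical point is impossible, but every closed $20n$-connected manifold has a map onto $S^n$ with at most six. For even $n$ the minimal number of critical points of a map $S^m\to S^n$ is one when $m\geq 3n$, whereas it is infinite when $2n\leq m\leq 3n-3$. The proofs use a reflection operation on bundles of handlebodies, embeddings up to homotopy and Morlet's disjunction lemma.
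\end{abstract}

\subjclass{57R45, 58K05, 57R65, 57R70}

\maketitle

\tableofcontents

\section{Introduction and statements}

For closed connected smooth manifolds $M^m$ and $N^n$ of positive dimension, write $\varphi(M,N)$ for the least number of critical points, degenerate or not, of a smooth map $M\to N$. The corresponding number for real functions is at most $m+1$ (see \cite{Takens}). When $n\geq 2$ the critical set of a generic map has dimension $n-1$, and $\varphi$ can be infinite. The problem of deciding when $\varphi$ is finite, and of computing it, goes back to Church and Timourian \cite{CT} and, in its local form, to Milnor \cite{Milnor}.

The known classification results concern small codimension, and they are rigidity statements. Andrica and Funar \cite{AF} proved that for $m-n\leq 2$, outside a few exceptional dimensions, $\varphi$ is finite only when $M$ fibers over $N$ up to connected sum with a homotopy sphere. They also proved that $\varphi(S^m,S^n)=\infty$ for $n<m\leq 2n-3$. Funar \cite{F1} classified the manifolds with finite $\varphi$ in dimensions $(4,3)$ and $(8,5)$. For cone-like critical points he later extended the fibering statement to $m\leq 2n-1$, again with a short list of exceptions \cite{F2}. This evidence led to the expectation, expressed in \cite{F1}, that $\varphi$ is usually infinite.

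For $m\geq 2n$ there are many non-trivial local models (see \cite{Lo,AHSS}). Funar and Pintea \cite{FP} glued such models together and obtained examples with finite non-zero $\varphi(M,S^n)$, including examples with $\varphi=1$. There the manifold $M$ is an output of the construction. Much less is known when $M$ is prescribed. To our knowledge, the only maps $S^m\to S^n$ with $m\geq 2n\geq 4$ and finitely many critical points in the literature come from Matsumoto's torus fibration of $S^4$, which gives $\varphi(S^4,S^2)=1$ (see \cite{Mat,F3}).

Our main result is that in large codimension rigidity disappears for all sufficiently connected manifolds, whatever their homology, characteristic classes and smooth structure.

\begin{theorem}\label{main}
Let $n\geq 2$ and let $M$ be a closed smooth manifold.
\begin{enumerate}
\item If $n$ is even and $M$ is $6n$-connected, then $\varphi(M,S^n)=1$.
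\item If $n$ is odd and $M$ is $20n$-connected, then $2\leq\varphi(M,S^n)\leq 6$.
\end{enumerate}
\end{theorem}

The lower bounds in this paper hold for arbitrary isolated critical points, including wild ones. The maps which we construct have cone-like critical points.

For spheres and even $n$ we locate the passage from rigidity to flexibility to within two dimensions.

\begin{theorem}\label{spheres}
Let $\Sigma^m$ be a homotopy sphere and $n\geq 2$.
\begin{enumerate}
\item If $n$ is even and $m\geq 3n$, then $\varphi(\Sigma^m,S^n)=1$.
\item If $2n\leq m\leq 3n-3$, then $\varphi(\Sigma^m,S^n)=\infty$.
\end{enumerate}
\end{theorem}

The only spheres which are bases of fibrations of spheres with connected fibers of positive dimension are $S^2$, $S^4$ and $S^8$. So a single critical point is enough to remove the Hopf invariant restriction.

There are few other possible targets.

\begin{theorem}\label{targets}
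Let $N^n$ be a closed connected manifold, $n\geq 2$.
\begin{enumerate}
\item If $M$ is $(2n-1)$-connected, then $\varphi(M,N)\geq 1$. If moreover $\varphi(M,N)$ is finite, then $\pi_1(N)$ is finite and the rational cohomology ring of the universal cover of $N$ is generated by one element.
\item If $N$ is a complex or quaternionic projective space and $M$ is $20(n+3)$-connected, then $\varphi(M,N)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have not optimized the constants $6$ and $20$. By Theorem \ref{spheres}(2), the connectivity required in Theorem \ref{main} must grow at least linearly with $n$. For $n\geq 3$, large dimension alone is not enough, even if $M$ is simply connected. Indeed, finiteness of $\varphi(M,S^n)$ forces $w_j(M)=0$ for $m-n<j<m$, which fails for $\mathbb{CP}^{2^a-2}$, $a\geq 2$.
\end{remark}

\begin{remark}
We do not know the exact value in Theorem \ref{main}(2). Theorem \ref{spheres} leaves open the dimensions $m=3n-2$ and $m=3n-1$ for even $n$.
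\end{remark}

The paper is organized as follows. Section 2 shows that a family of handles, parametrized by the boundary of a disk in the target, can be traded for one critical point, provided that its foot is null-homotopic. Section 3 introduces the main tool, a reflection which moves such a family from one hemisphere of $S^n$ to the other and raises its index. Repeated reflections let us put the low dimensional skeleton of $M$ inside a fiber. A reflection involves the antipodal map of $S^{n-1}$, and this is where the parity of $n$ enters. For even $n$ the feet stay null-homotopic. For odd $n$ they do not, and Section 4 cancels them by handle slides, using three critical points in each hemisphere. Section 5 gathers the cells of $M$ near the middle dimension into one ball. Section 6 contains the lower bounds and the proofs of the theorems.

Several ingredients have precedents. Families of handles over a circle are Asimov's round handles \cite{As}. For $(m,n)=(4,2)$ the first step of our construction is the broken fibration of $S^4$ from \cite{ADK}. The sequence of reflections is a smooth counterpart of the James filtration of $\Omega S^n$ \cite{James}. Section 5 follows the approach to fibering problems in \cite{Casson,BLR}.

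\vspace{0.2cm}

{\em Conventions}. We put $k=m-n$ and $S=S^{n-1}=\partial D^n$. Corners are rounded without mention. A {\em spine} of a manifold is a polyhedron of which it is a regular neighborhood. We write $CR$ for the cone on $R$ and $\Sigma^iR$ for its $i$-fold suspension, with $\Sigma^i\emptyset=S^{i-1}$.

\section{Local models and round handles}

\subsection{Ball blocks}

\begin{definition}
A {\em block} is a compact $m$-manifold $B$ with a decomposition $\partial B=E\cup (K\times D^n)$. Here $K$ is a closed manifold, possibly empty, and $E$ is a non-empty smooth bundle over $S$ whose boundary is the trivial bundle $K\times S$.

A {\em ball block} is a block diffeomorphic to $D^m$. A block is {\em elementary} if it is connected and is obtained from a product $Q\times D^n$ by gluing on disjoint ball blocks along sets $K_i\times D^n$, where each $K_i$ is a union of components of $\partial Q$. We call $Q\times D^n$ its {\em product part}.

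An {\em $r$-decomposition} of a closed manifold $M$ over $N$ expresses $M$ as the union of a smooth bundle over the complement of $r$ disjoint disks in $N$ and of $r$ elementary blocks with $K=\emptyset$, glued by bundle isomorphisms.
\end{definition}

By the $h$-cobordism theorem, a contractible block of dimension at least $6$ with a spine of codimension at least $3$ is a ball block.

\begin{lemma}\label{cone}
If $M$ has an $r$-decomposition over $N$, then $\varphi(M,N)\leq r$.
\end{lemma}
\begin{proof}
In an elementary block, join the ball blocks along a tree of arcs in $Q$. Adding to them the products of $D^n$ with neighborhoods of these arcs produces their boundary connected sum, which is a single ball block. It remains to extend the projection $\partial B\to D^n$ over a ball block $B=D^m$ with at most one critical point.

This is the cone construction of \cite{Lo,KN}. Smooth the projection, by changing only its norm, to a map $\psi:S^{m-1}\to D^n$ which is unchanged on $K\times\frac34D^n$ and has norm at least $\frac34$ elsewhere. Then $0$ is a regular value of $\psi$, and $\psi/|\psi|$ is a submersion. Hence
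\[ g(tx)=e^{1-1/t}\psi(x),\qquad 0<t\leq 1,\ x\in S^{m-1},\]
extends to a smooth map on $D^m$ which is a submersion away from the origin. The set $\{|g|\leq\frac12\}$ is a star-shaped ball. Radial projection identifies it, as a block over $\frac12D^n$, with $B$.
\end{proof}

\subsection{General position and cone decompositions}

A {\em formal embedding} between manifolds of the same dimension is a map covered by a stable isomorphism of tangent bundles. Immersion theory and general position give the following standard fact.

\begin{itemize}
\item[(GP)] If the compact manifold $A^p$ has a spine of dimension $e<p/2$, then the map from embeddings to formal embeddings of $A^p$ in a manifold $Y^p$ is $(p-2e-1)$-connected. The same holds for fiberwise embeddings of bundles over $S$, with the connectivity lowered by $n-1$.
\end{itemize}

\begin{lemma}\label{window}
Let $Y$ be a $c$-connected complex, $c\geq 2$. Let $Y'$ be obtained from $Y$ by attaching finitely many cells with dimensions in $[a,a+c]$, where $a>c$. Then $Y'\simeq Y\cup CR$ relative to $Y$, for some map $R\to Y$. The complex $R$ consists of a point and of one $(j-1)$-cell for each $j$-cell of $(Y',Y)$.
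\end{lemma}
\begin{proof}
We add the cells one by one. Suppose that $Y_1=Y\cup CR_1$ and that the next cell is attached by $\alpha\in\pi_{j-1}(Y_1)$. The pair $(CR_1,R_1)$ is $(a-1)$-connected and $R_1\to Y$ is $c$-connected. By homotopy excision, $\pi_{j-1}(CR_1,R_1)\to\pi_{j-1}(Y_1,Y)$ is onto. So $\alpha$ is the union of the cone on some $\beta:S^{j-2}\to R_1$ and of a null-homotopy of $\beta$ in $Y$. Attach a cell to $R_1$ along $\beta$ and map it to $Y$ by this null-homotopy.
\end{proof}

\subsection{Round handles and their feet}

We need handles whose cores are cones on arbitrary complexes. Let $R$ be a finite polyhedron of dimension $d_0-1$, and let $A$ be a regular neighborhood of $R$ in $S^{2d_0-1}$. We allow $R=\emptyset$, with $d_0=0$. Let $\xi$ and $\eta$ be stably trivial vector bundles over $S$, of ranks $i$ and $k+1-2d_0-i$.

\begin{definition}
The {\em round handle} of {\em shape} $(R,i)$ and {\em index} $d=d_0+i$ is the bundle of $(k+1)$-disks over $S$
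\[ h=D^{2d_0}\times D(\xi)\times_S D(\eta),\]
with attaching region
\[ \partial_-h=\big(A\times D(\xi)\cup D^{2d_0}\times S(\xi)\big)\times_S D(\eta).\]
A fiber $(h_s,\partial_-h_s)$ is called a {\em handle} of shape $(R,i)$.
\end{definition}

The manifold $\partial_-h_s$ has the spine $\Sigma^iR$, of dimension $d-1$. For $R=\emptyset$ we recover ordinary handles of index $i$. Throughout Sections 2--4 all indices will satisfy
\begin{equation}\label{range}
d\leq k/2-n .
\end{equation}
Then $\eta$ has rank greater than $2n$, so it is trivial. By (GP), fiberwise embeddings of $\partial_-h$ are classified up to isotopy by their formal data. The attaching regions of different round handles can be made disjoint, even after projection to a fiber.

The compact $(k+1)$-manifolds $V$ to which we attach handles will have spines of dimension at most $k/2-n$. Hence all the maps and homotopies into $V$ that we consider can be pushed into $\partial V$.

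\begin{definition}
A {\em presentation} of a bundle $\V\to S$, {\em based on} $V$, is a decomposition
\[ \V=(V\times S)\cup h_1\cup\dots\cup h_r,\]
where the round handles are attached by disjoint fiberwise embeddings $\partial_-h_j\to\partial V\times S$. A {\em foot} of $h_j$ is a map $S\to V$ obtained by projecting a section of $\partial_-h_j$ to $V$. The {\em block of the presentation} is
\[ X=(\partial V\times D^n)\cup h_1\cup\dots\cup h_r .\]
Its boundary is the bundle $\partial\V$.
\end{definition}

\begin{proposition}\label{feet}
If $V$ is connected and every round handle has a null-homotopic foot, then $X$ is elementary. Its product part is $Q\times D^n$, where $Q$ is the complement in $\partial V$ of a regular neighborhood of a polyhedron of dimension less than $k/2$.
\end{proposition}
\begin{proof}
Let $\rho$ be a section of $\partial_-h$ giving a null-homotopic foot. The projection $\partial_-h\to\partial V$ extends to
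\[ \Theta=\partial_-h\cup_\rho D^n .\]
This space is homotopy equivalent to a polyhedron of dimension at most $d+n-1<k/2$. Embed the polyhedron in $\partial V$ by general position, and let $T$ be a regular neighborhood. We choose disjoint neighborhoods for the different round handles. By (GP) we can isotope the attaching map of $h$ into $T\times S$, so that $\partial_-h\to T$ is homotopic to $\partial_-h\subset\Theta\simeq T$. Then
\[ B=(T\times D^n)\cup h\simeq\Theta\cup h=h\cup_\rho D^n .\]
Since $\rho:S\to h$ is a homotopy equivalence, $B$ is contractible. It has a spine of codimension at least $3$, so it is a ball block, with $K=\partial T$. The rest of $X$ is the product of $D^n$ with the complement of the manifolds $T$.
\end{proof}

\section{Diagrams and reflections}

\subsection{Diagrams}

\begin{definition}
A {\em diagram} is a bundle $\V\to S$ with two presentations, based on $V_-$ and $V_+$, which we call its {\em sides}. Its {\em total space} is the $(m+1)$-manifold
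\[ Z=(V_-\times D^n)\cup(\V\times[-1,1])\cup(V_+\times D^n),\]
glued along $V_\pm\times S\subset\V\times\{\pm1\}$.

Let $\tau$ be a stable vector bundle over a complex $L$. The diagram {\em carries} $(L,\tau)$ if there is a map $L\to V_-$ which pulls the stable tangent bundle back to $\tau$ and whose composition with $V_-\subset Z$ is a homotopy equivalence.
\end{definition}

If $X_\pm$ are the blocks of the two sides, then
\begin{equation}\label{boundary}
\partial Z=X_-\cup(\partial\V\times[-1,1])\cup X_+ .
\end{equation}
A side without round handles contributes a product. When only the homotopy type of $Z$ matters we omit the factor $[-1,1]$.

The goal of this section is the following.

\begin{proposition}\label{carry}
Let $L$ be a finite complex of dimension at most $\ell$, with one $0$-cell and no other cells of dimension at most $2n$. Let $\tau$ be a stable vector bundle over $L$, and suppose that $0\leq\ell\leq k/2-2n$. Then $(L,\tau)$ is carried by a diagram which has no round handles on the side $+$, and round handles of index at most $\ell+n-1$ on the side $-$. If $n$ is even, all of them have null-homotopic feet.
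\end{proposition}

\subsection{Reflecting a round handle}

\begin{lemma}\label{unroll}
Let $h$ be a round handle of shape $(R,i)$ attached to $V\times S$. After an isotopy of its attaching map there is a $(k+1)$-manifold $\widehat V=V\cup\widehat h$ with the following properties.
\begin{enumerate}
\item $\widehat V\times S=\big((V\times S)\cup h\big)\cup h'$, where $h'$ is a round handle of shape $(R,i+n-1)$ attached to $(V\times S)\cup h$.
\item The inclusion $(V\times D^n)\cup h\subset\widehat V\times D^n$ is a homotopy equivalence.
\item Every foot of $h$ is homotopic to a foot $y$ such that $s\mapsto (y(-s),s)$ is a section of $\partial_-h'$.
\end{enumerate}
Several round handles can be treated at once, with disjoint pieces $\widehat h$.
\end{lemma}
\begin{proof}
Write $\eta=TS\oplus\R^q$. Let $\widehat h$ be the total space of the bundle $D^{2d_0}\times D(\xi)\times D^q$ over $S$. It has dimension $k+1$. Define $\partial_-\widehat h$ by the same formula as $\partial_-h$.

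Let $D_s\subset S$ be the hemisphere centered at $s$, identified with the unit disk of $T_sS$. Parallel transport identifies $\widehat h|_{D_s}$ with $h_s$. The resulting map $\partial_-h\to\partial_-\widehat h$ is a homotopy equivalence. It pulls the tangent bundle of $\partial_-\widehat h$ back to the vertical tangent bundle of $\partial_-h$. Thus the attaching map of $h$ determines a formal embedding $\partial_-\widehat h\to\partial V$. By (GP) it is realized by an embedding. By (GP) again, the family of restrictions of this embedding over the hemispheres $D_s$ is isotopic to the attaching map of $h$. Use the embedding to form $\widehat V=V\cup\widehat h$.

For each $s$ we now have
\[ \widehat V=V\cup\widehat h|_{D_s}\cup\widehat h|_{D_{-s}} .\]
Put $h'_s=\widehat h|_{D_{-s}}$. This is a round handle whose bundle $\xi'$ is the pull-back of $\xi\oplus TS$ by the antipodal map, which proves (1). Assertion (2) holds because $(h,\partial_-h)\to(\widehat h,\partial_-\widehat h)$ is a homotopy equivalence. For (3), deform the section of $\partial_-h$ to a section of $\partial_-\widehat h$. Its value at $-s$ lies in $\partial_-h'_s$.
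\end{proof}

Consider a diagram with round handles on one side only. It amounts to a presentation of a trivial bundle,
\begin{equation}\label{stage}
V_t\times S=(V_{t-1}\times S)\cup\bigcup h .
\end{equation}
Let $j^t_s:V_{t-1}\to V_t$ be the resulting embedding over $s\in S$. Apply Lemma \ref{unroll} to all the round handles and put $V_{t+1}=\widehat V_{t-1}$. By \eqref{stage} and Lemma \ref{unroll}(1), we obtain a presentation
\[ V_{t+1}\times S=(V_t\times S)\cup\bigcup h' ,\]
which we call the {\em reflection} of \eqref{stage}. It has three properties.

\begin{itemize}
\item[(R1)] For every $s$, the map $j^{t+1}_sj^t_s$ is the inclusion $V_{t-1}\subset V_{t+1}$.
\item[(R2)] The old total space is contained in the new one, and the inclusion is a homotopy equivalence.
\item[(R3)] If $y$ is a foot of $h$, then $s\mapsto j^t_s(y(-s))$ is homotopic to a foot of $h'$.
\end{itemize}

\subsection{Proof of Proposition \ref{carry}}

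Let $r=\lfloor\ell/(2n-2)\rfloor$. For $0\leq i\leq r$ let $L_i$ be the skeleton of $L$ of dimension $\ell-(r-i)(2n-2)$. Then $L_0$ is a point and $L_r=L$. By Lemma \ref{window}, either $L_i=L_{i-1}$, or $L_i\simeq L_{i-1}\cup CR_i$ with $\dim R_i<\dim L_i$.

We build presentations \eqref{stage} for $0\leq t\leq 2r+1$, together with maps $L_i\to V_{2i}$. These maps will pull the tangent bundle back to $\tau$, and will be homotopy equivalences into the total spaces of stages $2i$ and $2i+1$.

At stage $0$, let $V_{-1}=\emptyset$ and $V_0=D^{k+1}$, with one round handle of shape $(\emptyset,0)$. Stage $1$ is its reflection, so that $V_1=S\times D^{k-n+2}$.

Suppose that stage $2i-1$ has been built. Reflect it, to obtain $V_{2i}=V_{2i-2}\cup\bigcup\widehat h$. If $L_i\neq L_{i-1}$, enlarge $V_{2i}$ as follows. The map $R_i\to L_{i-1}\to V_{2i-2}$ and the trivialization of $\tau$ over $CR_i$ define a formal embedding, in $\partial V_{2i-2}$, of the attaching region of a handle $g$ of shape $(R_i,0)$. Realize it away from the pieces $\widehat h$, and add $g$ to $V_{2i}$. Then $g\times S$ is a round handle attached to $V_{2i-2}\times S\subset V_{2i-1}\times S$, and it is disjoint from the round handles $h'$. So we still have a presentation \eqref{stage}, and this is stage $2i$. The total space has changed by attaching $CR_i$, and the map on $L_{i-1}$ extends to the required map $L_i\to V_{2i}$. Stage $2i+1$ is the reflection of stage $2i$.

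Stage $2r+1$ carries $(L,\tau)$, with $V_-=V_{2r}$ and $V_+=V_{2r+1}$. The round handle introduced at stage $2i$ has been reflected $2(r-i)+1$ times. Its index is therefore at most $\ell+n-1$, and \eqref{range} holds at all stages.

Now let $n$ be even, so that the antipodal map of $S$ is homotopic to the identity. We show that at odd stages every round handle has a null-homotopic foot. At stage $1$ the attaching region contains the unit tangent bundle of $S$, which has a section, and $V_0$ is contractible. If $y$ is a foot at stage $t$, then by (R3) two reflections turn it into
\[ s\longmapsto j^{t+1}_sj^t_{-s}(y(s)),\]
which is homotopic to $y$ by (R1). Finally, the round handle $g\times S$ has a foot $s\mapsto j^{2i-1}_s(v)$, where $v$ is a point of $V_{2i-2}$. One reflection turns it into $s\mapsto j^{2i}_sj^{2i-1}_{-s}(v)$, which is null-homotopic by (R1). \hfill$\Box$

\section{Cancelling the feet in odd dimensions}

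In this section $n\geq 3$ is odd, $(L,\tau)$ is as in Proposition \ref{carry}, and $\ell\leq k/2-9n$. All indices will be at most $\ell+8n$, so that \eqref{range} holds.

\subsection{Weights}

Reflect the diagram of Proposition \ref{carry} four more times. It still carries $(L,\tau)$. Its round handles have index at most $\ell+5(n-1)$, and shapes $(R,i)$ with $i\geq 5(n-1)$.

We have $V_1\simeq S$. For $t\geq 2$, the manifold $V_t$ is obtained from $V_{t-1}$, up to homotopy, by attaching cells of dimension greater than $n$. So for $t\geq 1$ it is $(n-2)$-connected, with $\pi_{n-1}(V_t)=\Z$. The map $s\mapsto j^t_s(v)$ generates this group. This is clear for $t=1$, and by (R1) its class only changes sign from one stage to the next.

Consequently the homotopy classes of sections of $\V$ form an affine copy of $\Z$. In it, the constant sections $c_\pm$ of $V_\pm\times S$ are consecutive elements. When $i>n$, the attaching region of a round handle of shape $(R,i)$ has a unique section up to homotopy.

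\begin{definition}
A round handle on the side $\pm$ has {\em weight} $a\in\Z$ if the section of its attaching region has class $c_\pm+a(c_\mp-c_\pm)$.
\end{definition}

Weight zero means that the foot is null-homotopic. The modifications below only add cells of dimension greater than $n$, so the definition continues to apply.

\begin{lemma}\label{birth}
Let $a\in\Z$ and $i\geq n+2$, and choose a side. The diagram can be modified so that it acquires
\begin{itemize}
\item on the chosen side, a round handle of shape $(R,i)$ and weight $a$;
\item on the other side, a round handle of shape $(R,i+n-2)$ and weight $a+1$.
\end{itemize}
The old round handles keep their shapes and weights, and the diagram still carries $(L,\tau)$.
\end{lemma}
\begin{proof}
Say that the chosen side is $+$. Let $y:S\to\partial V_+$ be a map whose graph has class $c_++a(c_--c_+)$. The tangent bundle is trivial along $y$, because $V_1$ is parallelizable. So there is a family of parametrized half-disks $\Delta_s\subset V_+$ centered at $y(s)$. We take them away from the old round handles.

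Attach to the flat face of a model half-disk $\Delta$ a handle of shape $(R,i-1)$, so that the result is parallelizable. This manifold is homotopy equivalent to $\Sigma^iR$. By (GP) we can attach to it a handle of shape $(R,i)$ along a homotopy equivalence. By the $h$-cobordism theorem, the result is again a half-disk. Inserting this model in every $\Delta_s$ gives round handles $e$ and $u$ with
\[ \V\cup e\cup u\cong\V .\]
Apply Lemma \ref{unroll} to $e$. By general position, keep $\widehat e$ away from the old round handles of the side $+$, and keep $u$ away from $e'$. Put
\[ \V'=\V\cup e\cup u\cup e' .\]

On the one hand, $\V'$ is the union of $\widehat V_+\times S$, the old round handles of the side $+$, and $u$. This is the new side $+$, and $u$ has weight $a$.

On the other hand, $\V'\cong\V\cup e'$. To find the attaching map of $e'$ in $\V$, note that up to homotopy $\widehat e$ is attached through the composition $\widehat e\to S\xrightarrow{y}V_+$. This composition gives a retraction $\widehat V_+\to V_+$, which extends over $u_s$ by contracting $D_s$. Under this retraction the attaching map of $e'_s$ factors through $y|_{D_{-s}}$. So it is fiberwise homotopic to the map onto the section $s\mapsto(y(-s),s)$. The antipodal map has degree $-1$, so this section has class
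\[ c_+-a(c_--c_+)=c_-+(a+1)(c_+-c_-).\]
The section can be deformed into $\partial V_-\times S$. By (GP), we may therefore attach $e'$ to $V_-\times S$, away from the old round handles. This is the new side $-$, and $e'$ has weight $a+1$.

By Lemma \ref{unroll}(2), the inclusion of the old total space in the new one is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{triples}
The pair $(L,\tau)$ is carried by a diagram in which the round handles of each side are partitioned into singletons of weight $0$ and triples of a common shape with weights $a,-a,0$.
\end{lemma}
\begin{proof}
Put $\nu=n-2$. The polyhedron $R$ is never changed, so we refer to $i$ as the level of a round handle. Consider a round handle of level $i$ and weight $a\neq0$. Lemma \ref{birth} provides a mate on the same side, of level $i$ and weight $-a$, in one of two ways.
\begin{itemize}
\item If $a>0$, take as mate the first round handle of the lemma. The other one has level $i+\nu$ and weight $1-a$.
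\item If $a<0$, take as mate the second round handle of the lemma. The other one has level $i-\nu$ and weight $-a-1$.
\end{itemize}
The weight of the remaining round handle has smaller absolute value, and is zero or of the opposite sign. We repeat the step until this weight is zero. In this way all round handles of non-zero weight get paired, and the levels stay within $\nu$ of the original ones.

It remains to supply a third member for each pair. Two applications of Lemma \ref{birth} create, on a given side, a pair of level $i$ and weights $\pm1$. They also create, on the other side, two round handles of weight $0$ and levels $i\pm\nu$. Call this operation $G(i)$. Given a pair of level $i$, perform $G(i)$ on its side, and perform $G(i-\nu)$ and $G(i+\nu)$ on the other side. The first side now has two pairs and two new round handles of weight $0$ at level $i$. The other side has one new pair and one new round handle of weight $0$ at each of the levels $i\pm\nu$. So all four pairs are completed to triples.

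The levels have moved by at most $3\nu$. They are thus at least $2n+1$, and the indices are at most $\ell+8n$.
\end{proof}

\subsection{Sliding handles}

The next lemma is a geometric form of the following observation. The endomorphism of $\Z^3$ with matrix ${\rm diag}(a,-a,0)$ in the basis $e_1,e_2,e_3$ has zero diagonal in the basis
\begin{equation}\label{basis}
v_1=e_1+e_3,\qquad v_2=e_2+e_3,\qquad v_3=e_1+e_2+e_3 .
\end{equation}

Consider one side of the diagram of Lemma \ref{triples}, based on a manifold $U$. Let $V$ be the fiber of $\V$ over a base point of $S$. The bundle $\V$ is classified by an element $\mu$ of the abelian group
\[ \Gamma=\pi_{n-1}\big(B{\rm Diff}(V\ {\rm rel}\ U)\big).\]

\begin{lemma}\label{slide}
Up to a collar, $V=U\cup G_1\cup G_2\cup G_3$, where the $G_j$ are disjoint unions of handles attached to $U$. Moreover $\mu=\mu_1+\mu_2+\mu_3$, where $\mu_j$ has a presentation based on
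\[ U_j=U\cup\bigcup_{l\neq j}G_l\]
in which all round handles have null-homotopic feet.
\end{lemma}
\begin{proof}
The bundles $\xi$ and $\eta$ are now trivial. So each round handle is given by a based $S$-family of attaching maps of a fixed handle. By (GP), $\mu$ is the sum of the classes obtained by letting one handle move while the others stay fixed.

By general position the different triples and singletons move in disjoint regions of $\partial U$. We take these regions simply connected, and large enough to contain the homotopies given by the conditions on the weights. Everything below takes place over one region. The singletons are put in $G_1$, so it suffices to treat one triple. Then $\mu=\tau_1+\tau_2+\tau_3$, where the three families have feet $y,-y,0\in\pi_{n-1}(U)$.

Let $(D^{k+1},A^*)$ be the common handle of the triple. Join the three handles along arcs in $\partial U$. Then $V$ is the union of $U$ and one ball $\mathbf B$, attached along $\mathbf A\simeq A^*\vee A^*\vee A^*$. As $A^*$ is a double suspension, the three inclusions define a homomorphism $\Z^3\to[A^*,\mathbf A]$. By general position, each $v\in\Z^3$ gives an embedded handle
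\[ h(v):(D^{k+1},A^*)\to(\mathbf B,\mathbf A),\]
which we take orientation preserving. It is unique up to isotopy, and finitely many such handles can be made disjoint. The original handles are the $h(e_j)$.

If $w_1,w_2,w_3$ is a basis of $\Z^3$, the union of $\mathbf A$ and the three handles $h(w_j)$ is contractible. So $U\cup\bigcup h(w_j)$ is $V$ minus a collar. By Cerf's pseudoisotopy theorem \cite{Cerf}, the resulting identification with $V$ is unique up to isotopy. Adding to $w_3$ an element of the span $\langle w_1,w_2\rangle$ changes $h(w_3)$ by a slide over the other two handles. In particular, $U\cup h(w_1)\cup h(w_2)$ depends up to isotopy only on $\langle w_1,w_2\rangle$.

Put $G_j=h(v_j)$, with $v_j$ as in \eqref{basis}. Let $\Gamma_j\subset\Gamma$ be the subgroup given by the families of attaching maps of $G_j$ to $U_j$ which have null-homotopic foot. We must show that $\mu\in\Gamma_1+\Gamma_2+\Gamma_3$.

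Since $\langle e_2,e_3\rangle=\langle v_2,e_3\rangle$, the class $\tau_1$ is obtained by moving $h(e_1)$ while $h(v_2)$ and $h(e_3)$ stay fixed. Let $\tau_1'$ be obtained by the same motion of $h(e_1)$, while $h(v_2)$ and $h(v_1)$ stay fixed. Consider the space of ways to attach two handles successively to $U\cup h(v_2)$. It fibers over the space of attaching maps of the first handle. Since $e_3\equiv v_1$ modulo $e_1$, both $\tau_1$ and $\tau_1'$ come from $\pi_{n-1}$ of this space, and they have the same image in the base. So their difference comes from the fiber. It is a family of attaching maps of $h(v_1)$ to $U\cup h(v_2)\cup h(e_1)$. This manifold is $U_1$, because $e_1=v_3-v_2$. The foot of the second handle is null-homotopic in both families. Thus $\tau_1-\tau_1'\in\Gamma_1$.

In the same way $\tau_2-\tau_2'\in\Gamma_2$, where $\tau_2'$ is obtained by moving $h(e_2)$ while $h(v_1)$ and $h(v_2)$ stay fixed.

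Next, $e_1\equiv e_2\equiv v_3$ modulo $\langle v_1,v_2\rangle$. So $\tau_1'$ and $\tau_2'$ are both families of attaching maps of $G_3$ to $U_3$. Their feet are $y$ and $-y$, hence $\tau_1'+\tau_2'\in\Gamma_3$.

Finally, the family $\tau_3$ has a null-homotopic foot. After changing the trivialization of $\eta$, which does not change $\tau_3$, we can make it constant near a point of $A^*$. It then extends to a family of embeddings of $\mathbf A$ in $\partial U$ which is constant near a point. This family moves the three handles $h(v_j)$ along $\partial U$ with null-homotopic feet. Therefore $\tau_3\in\Gamma_1+\Gamma_2+\Gamma_3$.
\end{proof}

\subsection{Splitting a hemisphere into three disks}

\begin{proposition}\label{six}
The total space $Z$ of the diagram of Lemma \ref{triples} is contained in a compact manifold $Z^*$ such that:
\begin{enumerate}
\item the inclusion is a homotopy equivalence, and $Z^*$ has a spine of codimension at least $3$;
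\item $\partial Z^*$ has a $6$-decomposition over $S^n$. Its blocks are those of six presentations with null-homotopic feet, each based on a manifold containing $V_-$ or $V_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
We modify each side, using the notation of Lemma \ref{slide}. Let $\Pi$ be the complement in $D^n$ of the interiors of three disjoint disks $D_j$. Since $\mu=\mu_1+\mu_2+\mu_3$, there is a bundle over $\Pi$ with fiber $V$, containing $U\times\Pi$, which is $\V$ over $\partial D^n$ and has class $\mu_j$ over $\partial D_j$. Let $Y$ be the union of this bundle and the three products $U_j\times D_j$. It contains $Y_0=(U\times D^n)\cup\V$, which is one half of $Z$. Replace this half by $Y$, and do the same on the other side. The result is $Z^*$. The spine condition is clear, and (2) follows from Proposition \ref{feet}.

The spaces $Y_0$ and $Y$ are simply connected. Up to a shift of degrees, $H_*(Y,Y_0)$ is an extension of the kernel by the cokernel of
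\[ \bigoplus_jH_*(U_j,U)\longrightarrow H_*(V,U)\otimes H_{n-1}(\Pi,\partial D^n),\qquad (z_j)\longmapsto\sum z_j\otimes[\partial D_j].\]
Here $H_{n-1}(\Pi,\partial D^n)=\Z^3/(1,1,1)$ and $H_*(V,U)=\bigoplus_lH_*(U\cup G_l,U)$. The summand of index $l$ occurs in $H_*(U_j,U)$ exactly when $j\neq l$. The two classes $[\partial D_j]$ with $j\neq l$ form a basis of $\Z^3/(1,1,1)$. So the map is an isomorphism, and $Y_0\subset Y$ is a homotopy equivalence.
\end{proof}

\section{The cells near the middle dimension}

From now on $b=2$ if $n$ is even and $b=9$ if $n$ is odd. We put
\[ c=(2b+2)n,\qquad \ell=\lfloor k/2\rfloor-bn .\]
Let $M^m$ be closed and $c$-connected. Then $m>c$, so $\ell\geq 0$.

The manifold $M$ is homotopy equivalent to a finite complex with one $0$-cell and no other cells of dimension at most $c$. Let $L$ be its $\ell$-skeleton, and let $\tau$ be the restriction to $L$ of the stable tangent bundle. Using (GP) handle by handle, we build a compact $k$-manifold $H\simeq L$, with one handle for each cell and with stable tangent bundle $\tau$. By (GP) the map $L\to M$ is realized by an embedding $H\times D^n\subset M$. Let $W$ be the closure of its complement. It is a block, with
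\[ \partial W=(H\times S)\cup(\partial H\times D^n).\]

\begin{proposition}\label{middle}
The block $W$ is elementary.
\end{proposition}

We use two classical results. The first is the theorem on embeddings up to homotopy of Stallings and Wall \cite{Wall}, in the relative form due to Hodgson \cite{Hodgson}.

\begin{itemize}
\item[(E)] Let $Y^p$ be a compact simply connected manifold, $p\geq6$. Let $P_0\subset\partial Y$ be a compact submanifold of codimension zero, possibly empty, with a spine of codimension at least $3$. Let $R$ be obtained from $P_0$ by attaching finitely many cells of dimension at most $e\leq p-3$. Then a map $R\to Y$ which extends the inclusion and is $\max(2,2e-p+1)$-connected is homotopic, relative to $P_0$, to a homotopy equivalence onto a submanifold. This submanifold is obtained from a collar of $P_0$ by attaching handles of index at most $e$.
\end{itemize}

The second is a consequence of Morlet's disjunction lemma (see \cite{BLR}).

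\begin{itemize}
\item[(M)] Let $Q^p\subset Y^p$ be obtained from a collar of $Q\cap\partial Y$ by attaching handles of index at most $p-q$, where $q\geq 3$. Then the space of concordance embeddings of $Q$ in $Y$, relative to $\partial Y$, is $(q-3)$-connected.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{middle}]
Write $S=S_+\cup S_-$ as the union of two hemispheres.

{\em Step 1: the homotopy type of $W$}. Put $a=\max(\ell,c)+1$. If $\ell\leq c$, then $H$ is a disk. If $\ell>c$, then $W\to M$ is $(m-\ell-1)$-connected, and $m-\ell-1>\ell$. In both cases $W$ is $c$-connected and the pairs $(W,H\times S_\pm)$ are $(a-1)$-connected. By duality, $H^j(W,H\times S_+)$ vanishes for $j>m-a$, with any coefficients. So $W$ is obtained from $H$, up to homotopy, by attaching cells with dimensions in $[a,m-a]$.

Since $m-2a\leq(2b+1)n\leq c$, Lemma \ref{window} gives $W\simeq H\cup CR$. If there are no cells, $R$ is a point. Otherwise $R$ is $(c-1)$-connected and its dimension $e\leq m-a-1$ satisfies
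\[ e\leq k-3,\qquad 2e-k+1\leq (2b+2)n-2<c .\]

{\em Step 2: the ball}. The map $R\to H$ is $c$-connected. By (E) it is homotopic to a homotopy equivalence onto a submanifold $P^k\subset{\rm int}\,H$. Let $Q$ be the closure of $H\setminus P$.

A collar of $(H\times S_+)\cup(\partial H\times D^n)$ in $W$ is a copy of $H\times D^n$, whose inner face is a copy of $H\times S_-$. Apply (E) to the $c$-connected map from $CP$ into the complement of this collar, with $P_0$ the product of $P$ and a disk in $S_-$. The hypotheses hold because $2(e+1)-m+1\leq 2e-k+1$. We obtain a contractible submanifold $B_0$ such that
\[ W_1=(H\times D^n)\cup B_0\subset W\]
is a homotopy equivalence. All the spines have codimension at least $3$. Hence the closure of $W\setminus W_1$ is a simply connected $h$-cobordism relative to the boundary, and thus a product. So $W\cong W_1$ relative to $(H\times S_+)\cup(\partial H\times D^n)$.

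This gives an embedding $Q\times D^n\to W$ which is standard on $(Q\times S_+)\cup(\partial H\times D^n)$ and sends $Q\times S_-$ into $H\times S_-$. The closure of its complement is $(P\times D^n)\cup B_0$, which is a ball.

{\em Step 3: straightening}. It remains to make $Q\times S_-\to H\times S_-$ fiberwise, by an isotopy relative to the boundary. The manifolds $Q$, $\partial P$ and $\partial H$ are simply connected, and $H_j(Q,\partial P)=H_j(H,P)=0$ for $j\leq c$. So $Q$ is built on $\partial H$ with handles of index at most $k-c-1$.

Let $\mathcal E_i$ be the space of embeddings $Q\times D^i\to H\times D^i$ which are standard on $(\partial H\times D^i)\cup(Q\times\partial D^i)$. Let $\mathcal C_i$ be the corresponding space of concordance embeddings. There is a fibration $\mathcal E_{i+1}\to\mathcal C_i\to\mathcal E_i$, whose connecting map sends a loop of embeddings to its trace. By (M), $\mathcal C_i$ is $(c-2)$-connected. Hence all the maps
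\[ \pi_{n-1}(\mathcal E_0)\to\pi_{n-2}(\mathcal E_1)\to\dots\to\pi_0(\mathcal E_{n-1})\]
are onto, which gives the required isotopy. Extend it to $W$. The closure of the complement of $Q\times S$ in $H\times S$ is now a bundle over $S$. So the ball of Step 2 is a ball block, with $K=\partial P$.
\end{proof}

\section{Computing $\varphi$ and the proofs of the theorems}

We will use several times the following remark. If $M$ is closed, $N$ is connected and $m\geq n\geq2$, then a map $M\to N$ with finitely many critical points is onto. Indeed, its image is compact, has interior points, and has finite frontier.

\subsection{Proof of Theorem \ref{targets}(1)}

Let $f:M\to N$ have finitely many critical points. Its lift to the universal cover is onto, so $\pi_1(N)$ is finite. We may thus assume that $N$ is simply connected.

There is an odd $q\leq 2n-1$ with $\pi_q(N)\otimes\Q\neq0$. Otherwise the minimal model of $N$ would have only even generators in degrees below $2n$. Some power of a generator of lowest degree would then be a non-zero cohomology class with degree in $(n,2n]$.

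Suppose that $f$ has no critical points, or that $H^*(N;\Q)$ is not generated by one element. In the latter case $\pi_*(N\setminus D^n)\otimes\Q\to\pi_*(N)\otimes\Q$ is onto, by a theorem of Halperin and Lemaire \cite{HL}. So in both cases some $g:S^q\to N$ of infinite order misses the critical values.

The pull-back of $f$ by $g$ is a bundle over $S^q$ with compact fiber. Let $F$ be a component of the fiber. The boundary of the generator of $\pi_q(S^q)$ lies in the Gottlieb group of degree $q-1$ of the universal cover of $F$. For a simply connected space of finite category, the Gottlieb groups of even degree are torsion (\cite{FHT}, Section 28). So a non-zero multiple of $g$ lifts to $M$. This contradicts $\pi_q(M)=0$. \hfill$\Box$

\subsection{Odd spheres require two critical points}

\begin{proposition}\label{two}
Let $n\geq3$ be odd, let $M^m$ be closed with $m\geq n$, and let $f:M\to S^n$ be a smooth map which is zero on $H^n(S^n;\Q)$. Then $f$ has at least two critical points.
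\end{proposition}
\begin{proof}
Suppose that $f$ is a submersion outside a point $p$. Let $F_0$ be the fiber through $p$, and let $F$ be another fiber. Then $M\setminus F_0\cong F\times\R^n$. Let $\sigma$ be the generator of $H^{n-1}(S;\Q)$. By the hypothesis and the Mayer--Vietoris sequence, there are classes $x\in H^{n-1}(M\setminus F;\Q)$ and $z\in H^{n-1}(F;\Q)$ such that
\[ x=z+\sigma\quad\text{on}\quad M\setminus(F\cup F_0)\simeq F\times S .\]
Let $j\geq0$ be maximal with $z^j\neq0$. The classes have even degree, so on $F\times S$ we have
\begin{equation}\label{nonzero}
x^{j+1}=(j+1)z^j\sigma\neq0 .
\end{equation}

Let $O\subset M\setminus F$ be an open ball around $p$. Let $Q\subset F_0\setminus\{p\}$ be a compact submanifold of codimension zero whose interior contains $F_0\setminus O$. For a small disk $D$ around $f(p)$ there is a fiberwise embedding $Q\times D\subset f^{-1}(D)$, and $f^{-1}(D)$ is covered by $O$ and ${\rm int}\,Q\times D$. On $Q\times\partial D$ the class $x$ is pulled back from $Q$, and
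\[ 0=z^{j+1}=x^{j+1}-(j+1)x^j\sigma .\]
So $x^j$ vanishes on $Q\times D$. As $x$ vanishes on $O$, the product $x^{j+1}$ vanishes on $f^{-1}(D)$. This contradicts \eqref{nonzero}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The lower bounds follow from Theorem \ref{targets}(1) and Proposition \ref{two}.

For the upper bounds we use the notation of Section 5, where $c=6n$ for even $n$ and $c=20n$ for odd $n$. If $n$ is even, let $Z$ be the total space of the diagram given by Proposition \ref{carry}, and put $r=1$. If $n$ is odd, let $Z$ be the manifold $Z^*$ of Proposition \ref{six}, and put $r=6$. In both cases $\partial Z$ has an $r$-decomposition over $S^n$. For even $n$ this follows from \eqref{boundary} and Proposition \ref{feet}.

One of the blocks comes from a presentation based on a manifold $V\supset V_-$. Let $Q\times D^n$ be its product part, with $Q\subset\partial V$. The map $L\to V_-$ defines a formal embedding of $H$ in $\partial V$. By (GP) and the description of $Q$ in Proposition \ref{feet}, it is realized by an embedding $H\subset{\rm int}\,Q$.

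The inclusion $H\times D^n\subset Z$ is a homotopy equivalence. The complement of $H\times D^n$ in $\partial Z$ is simply connected, because all the spines have codimension at least $3$. By the relative $h$-cobordism theorem, the closure of this complement is diffeomorphic to $H\times D^n$ relative to the boundary.

Therefore, if we replace $H\times D^n\subset\partial Z$ by the block $W$, we obtain
\[ W\cup(H\times D^n)=M .\]
By Proposition \ref{middle}, $W$ is elementary. So the block in which the replacement was made remains elementary. Thus $M$ has an $r$-decomposition over $S^n$, and Lemma \ref{cone} gives $\varphi(M,S^n)\leq r$. \hfill$\Box$

\subsection{Proof of Theorem \ref{targets}(2)}

Let $S^{n+p}\to N$ be the Hopf bundle, with $p\in\{1,3\}$. We have just seen that $M$ has a $6$-decomposition over $S^{n+p}$. Choose a local trivialization $D^n\times S^p$ of the Hopf bundle. After a diffeomorphism of $S^{n+p}$, the six disks have the form $D^n\times D^p_i$, with disjoint disks $D^p_i\subset S^p$.

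Compose with the Hopf projection. Over the complement of $D^n$ we obtain a bundle. The part of $M$ over $D^n$ is connected and contains all the ball blocks. The closure of their complement in this part submerses onto $D^n$, and so does each of the faces along which it meets them. It is therefore a product $Q\times D^n$. So $M$ has a $1$-decomposition over $N$. Lemma \ref{cone} and Theorem \ref{targets}(1) give $\varphi(M,N)=1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{spheres}}

(1) We use stage $1$ of the proof of Proposition \ref{carry}, replacing general position by formulas, so that \eqref{range} is not needed. Put $q=k-n+2$ and $V_1=S\times D^q$. The isomorphism $T_sS\oplus\R=\R^n$ identifies $D_s\times D^q$ with the unit disk $V_0$ of $\R^n\oplus\R^{q-1}$. The rest of $V_1$ is the handle $h_s=D_{-s}\times D^q$. Its attaching sphere is
\[ \{(v,0):\ |v|=1,\ v\perp s\}\subset\partial V_0=S^k .\]
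The total space of the diagram is the union of $S\times D^{q+n}$ and a cancelling $n$-handle. It is a disk, so its boundary is $S^m$.

Since $m\geq3n$, the space $\R^{q-1}$ contains $\R^n\oplus\R$. The maps
\[ v\longmapsto(v\cos\theta,\ s\sin\theta,\ 0),\qquad 0\leq\theta\leq\pi/4,\]
define a fiberwise isotopy of the attaching spheres. At the end, the spheres for different $s$ are disjoint. They form a copy of the unit tangent bundle of $S$ inside an equator of $S^k$. As $n$ is even, this bundle has a section. The cone on the section from a pole of $S^k$ meets the equator only in the section. We have thus embedded the space $\Theta$ of Proposition \ref{feet}, and the rest of that proof applies: the block $B$ is contractible and has a spine of dimension at most $2n-2\leq m-3$.

Hence $S^m$ has a $1$-decomposition over $S^n$. Taking the connected sum with $\Sigma^m$ inside the ball block gives again a ball block. So $\varphi(\Sigma^m,S^n)\leq1$, and equality holds by Theorem \ref{targets}(1).

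\smallskip

(2) Here $n\geq3$. Suppose that $f:\Sigma^m\to S^n$ has finitely many critical points. Its regular fiber $F$ is connected, because the complement of the singular fibers is connected and fibers over a simply connected base. Let $X$ be the preimage of a disk containing the critical values in its interior, so that $\partial X=F\times S$. We use rational coefficients.

By excision, $H^*(X,F)=\bigoplus_iH^*(X_i,F)$, where $X_i$ is the preimage of a small disk around the $i$-th critical value. Shrinking the disk shows that $H^*(X_i)$ is the \v Cech cohomology of the singular fiber. It vanishes in degrees above $k$.

By Timourian's theorem \cite{Tim}, in positive codimension a critical point can be isolated in its fiber only if $m=2n-2$. So the singular fiber contains a regular point. The class dual to a local section through this point shows that $H^k(X_i)\to H^k(F)$ is onto. Hence $H^j(X,F)=0$ for $j>k$. By duality,
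\[ H_j(X,F)=0\qquad\text{for } j\leq n-1 .\]

By Alexander duality, $X\simeq\Sigma^m\setminus F$ has no reduced homology in degrees below $n-1$, and $H_{n-1}(X)=\Q$. It follows that $H_j(F)=0$ for $1\leq j\leq n-2$, and that $H_{n-1}(F)\neq0$. Poincar\'e duality on $F$ then gives $H_{m-2n+1}(F)\neq0$. This is a contradiction, since $1\leq m-2n+1\leq n-2$. \hfill$\Box$

\end{document}
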